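\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dHC}{\mbox{\rm d-}\mathcal{HC}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Extending d-Hypercyclic Families along Compact Sets]{Extending Disjoint Hypercyclic Families along Compact Sets of Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martin and Sanders proved that a family of disjoint hypercyclic operators can be enlarged by one more operator while keeping a given countable, linearly independent set of d-hypercyclic vectors. We show that every $\sigma$-compact set of d-hypercyclic vectors can be kept, provided the Banach space is complex and has a Schauder basis, or contains uniformly complemented copies of $\ell_p^n$. In particular, dense d-hypercyclic manifolds survive extension on these spaces. On an arbitrary separable Banach space, every countable set can be kept. In both cases the new operator may be a typical element of a natural class of compact perturbations of the identity. We also show that compactness is essential: every separable infinite dimensional Banach space supports a d-mixing family with a closed and bounded set of d-hypercyclic vectors that no extension keeps.
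\end{abstract}

\maketitle

\section{Introduction}

Disjoint hypercyclicity, introduced by Bernal \cite{BG} and by B\`es and Peris \cite{BeP}, asks that the orbits of one vector under several operators behave independently. Throughout, $X$ is a separable infinite dimensional Banach space over $\F=\mathbb R$ or $\mathbb C$, and $\mathcal B(X)$ is its algebra of bounded operators. Given $T_1,\dots,T_N\in\mathcal B(X)$ and $f\in X$, we write
\[
R=T_1\oplus\dots\oplus T_N,\qquad \hat f=(f,\dots,f)\in X^N,
\]
and we give $X^N$ the maximum norm.

\begin{definition}
A vector $f$ is \textit{d-hypercyclic} for $T_1,\dots,T_N$ if $\{R^n\hat f:n\in\N\}$ is dense in $X^N$. These vectors form the set $\dHC(T_1,\dots,T_N)$, and the operators are \textit{d-hypercyclic} if this set is nonempty. A linear subspace whose nonzero vectors are all d-hypercyclic is a \textit{d-hypercyclic manifold}. The operators are \textit{d-mixing} if, for all nonempty open $U_0\subseteq X$ and $U\subseteq X^N$ and all large $n$, some $g\in U_0$ satisfies $R^n\hat g\in U$.
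\end{definition}

We allow $N=1$, which gives ordinary hypercyclicity and mixing. We say that an operator $T$ \textit{keeps} a set $\mathcal A\subseteq\dHC(T_1,\dots,T_N)$ if $\mathcal A\subseteq\dHC(T_1,\dots,T_N,T)$.

Salas \cite{Sa2} asked whether every d-hypercyclic family can be extended by one more operator. Martin and Sanders \cite[Theorem 2.1]{MaSa} proved that it can. More precisely, if $\mathcal A$ is countable and linearly independent, then the operators that keep $\mathcal A$ are dense in $\mathcal B(X)$ for the strong operator topology (SOT). Bayart, Grivaux, Matheron and Menet \cite{BGMM} later extended d-frequently hypercyclic families on spaces that support a hereditarily frequently hypercyclic operator. Li and Liao \cite{LL} showed that on $\ell_p$, $1<p<\infty$, a given hypercyclic vector of a given operator is kept by an SOT$^*$-typical operator in a ball of radius greater than one.

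The proof in \cite{MaSa} assigns sequences of return times to each vector of $\mathcal A$ and then intersects countably many residual sets. It therefore does not apply to an arc, or to a two dimensional d-hypercyclic manifold. This leaves two questions.

\begin{question}\label{Q1}
Can uncountable sets, such as compact sets or dense d-hypercyclic manifolds, be kept?
\end{question}

\begin{question}\label{Q2}
Can every d-hypercyclic family be extended without losing any d-hypercyclic vector?
\end{question}

In Section \ref{Sec1} we show that every $\sigma$-compact set can be kept when $X$ satisfies a mild geometric condition. The condition holds for all complex spaces with a Schauder basis, all spaces with an unconditional basis, and all spaces of nontrivial type. On every space we remove the hypothesis of linear independence from the theorem of Martin and Sanders, and we show that the new operator can be chosen generically among certain compact perturbations of the identity. We do not know whether the geometric condition can be dropped for general $\sigma$-compact sets.

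In Section \ref{Sec2} we answer Question \ref{Q2} in the negative, on every space $X$ and for every $N$. In fact, ``compact'' cannot be replaced by ``closed and bounded'' in the results of Section \ref{Sec1}.

\section{Keeping Compact Sets of d-Hypercyclic Vectors}\label{Sec1}

Let $\mathcal N$ be the set of nilpotent finite rank operators on $X$, and let $\mathcal U$ be the norm closure of $I+\mathcal N$. Then $\mathcal U$ is a complete metric space consisting of compact perturbations of the identity. Shkarin \cite[Theorem 1.19]{Sh} proved that its typical element is hypercyclic, and we look for extensions in this space. For $u\in X$ and $\lambda\in X^*$, let $u\otimes\lambda$ denote the operator $x\mapsto\lambda(x)u$.

\begin{definition}\label{LS}
The space $X$ \textit{has long shifts} if there is a constant $C\ge1$ with the following property. For every $m\ge2$ and every finite dimensional subspace $H\subseteq X$, there is a biorthogonal system $(u_k,u_k^*)_{k=1}^m$ such that every $u_k^*$ vanishes on $H$ and
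\[
\|u_1\|\le C,\qquad \|u_k^*\|\le C^k\quad(1\le k\le m),\qquad \Bigl\|\sum_{k=1}^{m-1}u_{k+1}\otimes u_k^*\Bigr\|\le C .
\]
\end{definition}

Examples are given in Proposition \ref{Examples}. Our main result is the following.

\begin{theorem}\label{Main}
Let $T_1,\dots,T_N\in\mathcal B(X)$ be d-hypercyclic, and let $\mathcal A\subseteq\dHC(T_1,\dots,T_N)$. Assume that either
\begin{enumerate}
\item[(i)] $\mathcal A$ is countable, or
\item[(ii)] $\mathcal A$ is $\sigma$-compact and $X$ has long shifts.
\end{enumerate}
Then the collection
\[
\{T\in\mathcal U:\mathcal A\subseteq\dHC(T_1,\dots,T_N,T)\}
\]
is a dense $G_\delta$ subset of $\mathcal U$, and it is SOT-dense in $\mathcal B(X)$.
\end{theorem}

The idea for (ii) is to avoid tracking return times altogether. If $S^p=I$ and $S^r$ maps a compact set into an open set $V$, then so does $S^{r+pn}$ for every $n$. By a theorem of Ansari, every d-hypercyclic vector visits every open set at some time of the form $r+pn$. A periodic operator other than $I$ does not belong to $\mathcal U$, but long shifts let us imitate it inside $\mathcal U$ for any finite length of time.

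Call $A$ a \textit{Jordan operator} if $A=\sum_{j=1}^{d-1}b_{j+1}\otimes b_j^*$ for a biorthogonal system $(b_j,b_j^*)_{j=1}^d$ with $d\ge2$. In this situation we always write
\[
P=\sum_{j=1}^d b_j\otimes b_j^*,\qquad E=P(X).
\]
Jordan operators are dense in $\mathcal N$, and this remains true if we require $F=PFP$ for a given finite rank operator $F$. Indeed, given $A_0\in\mathcal N$, choose a projection $P$ of finite rank at least two with $A_0=PA_0P$ and $F=PFP$. Put $A_0|_E$ in Jordan form, replace the zeros on the subdiagonal by a small positive number, and rescale the basis.

Our first lemma is essentially known. The case $N=1$ goes back to Salas \cite{Sa1} (see also \cite{Sh}), and the general case underlies the d-mixing operators of \cite{BMPS}. We include a short proof because its formula is used again in Section \ref{Sec2}.

\begin{lemma}\label{Hermite}
Let $B$ be an operator, and let $v_0,\dots,v_{(N+1)d-1}$ satisfy $Bv_0=0$ and $Bv_j=v_{j-1}$ for $j\ge1$. For any $x_0,\dots,x_N\in\spn\{v_0,\dots,v_{d-1}\}$ there are vectors $h_n$ in the span of the $v_j$ such that $e^{lnB}h_n\to x_l$ as $n\to\infty$, for $0\le l\le N$.
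\end{lemma}

\begin{proof}
For a polynomial $\varphi$ of degree less than $(N+1)d$, put $v(\varphi)=\sum_j\varphi^{(j)}(0)v_j$. Taylor's formula gives
\begin{equation}\label{Taylor}
e^{tB}v(\varphi)=\sum_j\varphi^{(j)}(t)v_j .
\end{equation}
By Hermite interpolation there are such polynomials $\varphi_{l,j}$ with $\varphi_{l,j}^{(i)}(k)=\delta_{kl}\delta_{ij}$ for $0\le k,l\le N$ and $0\le i,j<d$. Write $x_l=\sum_{j<d}c_{l,j}v_j$, and let $\varphi_n(t)=\sum_{l,j}c_{l,j}n^j\varphi_{l,j}(t/n)$. Then $\varphi_n^{(i)}(ln)$ equals $c_{l,i}$ for $i<d$ and is $O(1/n)$ for $i\ge d$. Take $h_n=v(\varphi_n)$.
\end{proof}

The next lemma steers a whole compact set at once. It holds on every space $X$. As in \cite{MaSa}, it uses conjugation by operators close to the identity.

\begin{lemma}\label{Steer}
Let $\mathcal W\subseteq\mathcal U$ be nonempty and open. Let $K\subseteq X$ be compact, let $V\subseteq X$ be open, and suppose that $(I+F)(K)\subseteq V$ for some finite rank operator $F$. Then for every sufficiently large $r$ there is $T\in\mathcal W$ with $T^r(K)\subseteq V$.
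\end{lemma}

\begin{proof}
Choose a Jordan operator $A$ with $I+A\in\mathcal W$ and $F=PFP$. Choose $\epsilon>0$ so that $\mathcal W$ contains every element of $\mathcal U$ within $\epsilon$ of $I+A$, and $V$ contains the $\epsilon$-neighborhood of $(I+F)(K)$. We first work in the space $\tilde E=E\oplus\ell_1^d$, with the sum norm, and then transfer the result to $X$.

Let $H\supseteq E$ be a finite dimensional subspace, to be chosen last. Take an Auerbach basis of a $d$-dimensional subspace of $X/H$, lift its vectors to $X$, and extend its functionals. This gives a biorthogonal system $(c_j,c_j^*)_{j=1}^d$ with $\|c_j\|\le2$, $\|c_j^*\|=1$ and $c_j^*|_H=0$. Define $\iota:\tilde E\to X$ and $\pi:X\to\tilde E$ by
\[
\iota(x,\xi)=x+\sum_{j=1}^d\xi_j(I-P)c_j,\qquad \pi f=\bigl(Pf,(c_j^*(f))_{j=1}^d\bigr).
\]
Then $\pi\iota=I$, and $\|\iota\|,\|\pi\|\le\kappa$ for a constant $\kappa$ independent of $H$. Moreover,
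\begin{equation}\label{Far}
\|\pi f-Pf\|\le d\operatorname{dist}(f,H)\qquad(f\in X).
\end{equation}

Let $A_0=A|_E\oplus0$ on $\tilde E$, so that $\iota A_0\pi=A$. Let $(e_j)$ be the unit vector basis of $\ell_1^d$, and fix $0<\delta<\epsilon/(\kappa^2(1+\|b_1\|))$. Define $\tilde A$ on $\tilde E$ by
\[
\tilde A|_E=A|_E,\qquad \tilde Ae_j=\delta e_{j+1}\quad(j<d),\qquad \tilde Ae_d=\delta b_1 .
\]
Then $\|\tilde A-A_0\|<\epsilon/\kappa^2$, and $\tilde A$ is a single nilpotent Jordan block with $\ker\tilde A^d=E$. The operator $B=\log(I+\tilde A)$ is $\tilde A$ times an invertible polynomial in $\tilde A$, so it too is a single block with $\ker B^d=E$. Applying Lemma \ref{Hermite} with $N=1$ to each vector of a basis of $E$, we obtain linear maps $G_r:E\to\tilde E$ such that
\[
G_r\to0,\qquad (I+\tilde A)^r(x+G_rx)\to x+Fx\quad(x\in E).
\]
Let $L_r(x,\xi)=(x,\xi)+G_rx$. Since $L_r\to I$, for large $r$ we may define
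\[
A_r=L_r^{-1}\tilde AL_r,\qquad B_r=(I+A_r)^r-I .
\]
The operators $A_r$ are nilpotent, $A_r\to\tilde A$, and $B_r|_E\to F|_E$. None of these objects depends on $H$.

Now put $T=I+\iota A_r\pi\in I+\mathcal N$. Then $T^r=I+\iota B_r\pi$, and so
\[
T^rf-(I+F)f=\iota(B_r-F)Pf+\iota B_r(\pi f-Pf).
\]
For all large $r$, and for every choice of $H$, we have $\|T-(I+A)\|<\epsilon$ and the first term on the right has norm less than $\epsilon/2$ on $K$. Fix any such $r$. By \eqref{Far} and the compactness of $K$, we can choose $H$ so that the second term also has norm less than $\epsilon/2$ on $K$.
\end{proof}

The following lemma is the only place where long shifts are used. Its proof is a form of pole placement from linear control theory.

\begin{lemma}\label{Periodic}
Suppose that $X$ has long shifts. Let $A$ be a Jordan operator and let $\epsilon>0$. Then there are $S\in\mathcal B(X)$ and $p\in\N$ with $S^p=I$, and operators $S_m\in I+\mathcal N$ with $\|S_m-(I+A)\|<\epsilon$, such that $S_m\to S$ in the SOT.
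\end{lemma}

\begin{proof}
Let $C$ be as in Definition \ref{LS}, and put $C_1=C\|I-P\|$. For an integer $p>2d$, let
\[
\mu_j=e^{2\pi i(2j-d-1)/p}-1\quad(1\le j\le d),\qquad \chi(z)=\prod_{j=1}^d(z-\mu_j)=z^d+\sum_{j=0}^{d-1}a_jz^j .
\]
The $\mu_j$ are distinct, they have modulus at most $\eta=2\pi d/p$, and $\chi$ has real coefficients. Define
\[
F=A-\Bigl(\sum_{j=0}^{d-1}a_jb_{j+1}\Bigr)\otimes b_d^*,\qquad S=I+F .
\]
Then $F=PFP$, and $F|_E$ is the companion matrix of $\chi$. Hence $F|_E$ is diagonalizable over $\mathbb C$ and $S^p=I$. Since $F\to A$ as $p\to\infty$, we may fix $p$ so that
\begin{equation}\label{Choice}
\|F-A\|+4CC_1d\eta<\epsilon .
\end{equation}
Put $\rho=2Cd\eta$.

Let $(H_m)$ be an increasing sequence of finite dimensional subspaces containing $E$ and having dense union. For each $m\ge2$, take the system $(u_k,u_k^*)_{k=1}^m$ given by Definition \ref{LS} for $H_m$, and replace $u_k$ by $(I-P)u_k$. The system remains biorthogonal, the space $G=\spn\{u_1,\dots,u_m\}$ lies in $\ker P$, and both $u_1$ and $J=\sum_{k<m}u_{k+1}\otimes u_k^*$ have norm at most $C_1$.

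Divide $z^{m+d}$ by $\chi$:
\[
z^{m+d}=\chi(z)q(z)+s(z),\qquad q(z)=z^m+\sum_{k=1}^mq_kz^{m-k},\qquad \deg s<d .
\]
Expanding $z^m\prod_j(1-\mu_j/z)^{-1}$ shows that $q_k$ is the sum of all monomials of degree $k$ in $\mu_1,\dots,\mu_d$. Thus $|q_k|\le(d\eta)^k$. Define
\begin{gather*}
M=\rho J-u_1\otimes\sum_{k=1}^mq_k\rho^{1-k}u_k^*,\qquad w=-m\rho^{1-m}F^{m+d}b_1,\\
A_m=F+M+\tfrac1m\,u_1\otimes b_d^*+w\otimes u_m^* .
\end{gather*}

We first estimate norms. By the choice of $\rho$,
\[
\|M\|\le C_1\rho+C_1\rho\sum_{k\ge1}(Cd\eta/\rho)^k=4CC_1d\eta .
\]
Since $\|F^{m+d}b_1\|=O(\eta^m)$, we also have $\|w\otimes u_m^*\|=O(m(2d)^{-m})$. Hence $\|A_m-A\|<\epsilon$ for all large $m$, by \eqref{Choice}. On $H_m$ the operator $A_m-F$ agrees with $\frac1mu_1\otimes b_d^*$, whose norm tends to zero. Therefore $A_m\to F$ in the SOT.

It remains to show that $A_m$ is nilpotent. Its range lies in $E\oplus G$, so it suffices to compute its characteristic polynomial on that space. Let $z$ be a large real number. On $E$ we have $\bigl(\sum_jz^{j-1}b_j^*\bigr)\circ(z-F)=\chi(z)b_d^*$, and therefore $b_d^*((z-F)^{-1}b_j)=z^{j-1}/\chi(z)$. Since $F^{m+d}b_1=s(F)b_1$ and $F^{j-1}b_1=b_j$ for $j\le d$, it follows that
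\[
b_d^*\bigl((z-F)^{-1}w\bigr)=-m\rho^{1-m}\,\frac{s(z)}{\chi(z)} .
\]
On $G$, the vector $y=(z-\rho J)^{-1}u_1=\sum_k\rho^{k-1}z^{-k}u_k$ satisfies $(z-M)y=z^{-m}q(z)u_1$. As $M$ is a rank one perturbation of $\rho J$ in the direction of $u_1$, this gives
\[
\det(z-M|_G)=q(z),\qquad u_m^*\bigl((z-M)^{-1}u_1\bigr)=\frac{\rho^{m-1}}{q(z)} .
\]
On $E\oplus G$, the operator $A_m$ has diagonal blocks $F|_E$ and $M|_G$, and its off-diagonal blocks have rank at most one. The Schur complement formula yields
\begin{align*}
\det(z-A_m|_{E\oplus G})&=\chi(z)q(z)\Bigl(1-\tfrac1m\,b_d^*\bigl((z-F)^{-1}w\bigr)\,u_m^*\bigl((z-M)^{-1}u_1\bigr)\Bigr)\\
&=\chi(z)q(z)+s(z)=z^{m+d}.
\end{align*}
So $A_m\in\mathcal N$, and we take $S_m=I+A_m$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $K\subseteq\mathcal A$ be compact, and let $U\subseteq X^N$ and $V\subseteq X$ be nonempty and open. Define
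\[
\mathcal O(K,U,V)=\bigl\{T\in\mathcal B(X):\text{each $f\in K$ has an $n\in\N$ with $R^n\hat f\in U$ and $T^nf\in V$}\bigr\}.
\]
These sets have the following stability property.
\begin{equation}\label{Stable}
\text{If $S\in\mathcal O(K,U,V)$ and $S_m\to S$ in the SOT, then $S_m\in\mathcal O(K,U,V)$ for large $m$.}
\end{equation}
Otherwise, after passing to a subsequence, $S_m$ fails the condition at some $f_m\in K$ with $f_m\to f\in K$. Take $n$ with $R^n\hat f\in U$ and $S^nf\in V$. The sequence $(S_m)$ is bounded, so $S_m^nf_m\to S^nf$, and also $R^n\hat f_m\to R^n\hat f$. This is a contradiction. In particular, $\mathcal O(K,U,V)$ is norm open.

Write $\mathcal A$ as a countable union of compact sets $K$, taking singletons in case (i), and let $U$ and $V$ run through countable bases. An operator keeps $\mathcal A$ exactly when it belongs to all the resulting sets $\mathcal O(K,U,V)$. By the Baire Category Theorem, the first assertion follows once each of these sets is shown to meet every nonempty open $\mathcal W\subseteq\mathcal U$.

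Each $f\in K$ is nonzero, so $f+Ff\in V$ for some operator $F$ of rank at most one. The same $F$ works on a compact neighborhood of $f$ in $K$. Finitely many such neighborhoods cover $K$, and a finite intersection of dense open sets is dense. We may therefore assume that $(I+F)(K)\subseteq V$. By Lemma \ref{Steer}, for all large $r$ the open set
\[
\mathcal W_r=\{T\in\mathcal W:T^r(K)\subseteq V\}
\]
is nonempty.

In case (i) we have $K=\{f\}$, and $R^r\hat f\in U$ for infinitely many $r$. For a large such $r$, every element of $\mathcal W_r$ lies in $\mathcal O(K,U,V)$.

In case (ii), fix a large $r$ and a Jordan operator $A$ with $I+A\in\mathcal W_r$. Choose $\epsilon>0$ so that every $T\in\mathcal B(X)$ with $\|T-(I+A)\|\le\epsilon$ satisfies $T^r(K)\subseteq V$, and lies in $\mathcal W$ if it lies in $\mathcal U$. Let $S$, $p$ and $S_m$ be given by Lemma \ref{Periodic}. Then $S_m\in\mathcal W$ and $\|S-(I+A)\|\le\epsilon$. Hence
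\[
S^{r+pn}(K)=S^r(K)\subseteq V\qquad(n\in\N).
\]
Let $f\in K$. The vector $R^r\hat f$ is hypercyclic for $R$. By Ansari's theorem \cite{An}, an operator and its positive powers have the same hypercyclic vectors, so $R^{r+pn}\hat f\in U$ for some $n$. Thus $S\in\mathcal O(K,U,V)$. By \eqref{Stable}, $S_m\in\mathcal W\cap\mathcal O(K,U,V)$ for large $m$.

For the second assertion, it now suffices to show that $I+\mathcal N$ is SOT-dense. Let $x_1,\dots,x_k$ be linearly independent. Any prescribed images can be approximated by vectors $y_1,\dots,y_k$ such that $x_1,\dots,x_k,y_1,\dots,y_k$ are linearly independent. Choose $\lambda_j\in X^*$ with $\lambda_j(x_i)=\lambda_j(y_i)=\delta_{ij}$. Then $A=\sum_j(y_j-x_j)\otimes\lambda_j$ satisfies $A^2=0$ and $(I+A)x_j=y_j$.
\end{proof}

We next show that long shifts are common.

\begin{proposition}\label{Examples}
The space $X$ has long shifts in each of the following cases.
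\begin{enumerate}
\item[(a)] For some $1\le p\le\infty$, $X$ contains uniformly complemented copies of $\ell_p^n$. That is, there is $C$ such that for every $n$ there are $\alpha:\ell_p^n\to X$ and $\beta:X\to\ell_p^n$ with $\beta\alpha=I$, $\|\alpha\|\le1$ and $\|\beta\|\le C$.
\item[(b)] $X$ is complex and has an infinite dimensional complemented subspace with a Schauder basis.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $m$ and $H$.

(a) Take $n=m(1+\dim H)$, and split the coordinates of $\ell_p^n$ into $m$ blocks of equal size. By counting dimensions, the $k$th block supports a norm one functional $\psi_k$ vanishing on $\beta(H)$. It also supports a norm one vector $x_k$ with $\psi_k(x_k)=1$. The operator $\sum_{k<m}x_{k+1}\otimes\psi_k$ is a contraction on $\ell_p^n$, so $u_k=\alpha x_k$ and $u_k^*=\psi_k\circ\beta$ have the required properties.

(b) Extend the coordinate functionals of the basis to $X$ by means of the projection. The vectors with only finitely many nonzero coordinates are dense in $X$. Hence some $L$ with $\|L-I\|\le\frac12$ maps $H$ into the set of such vectors. Conjugate the basis by $L$ and take $m$ consecutive terms sufficiently far out. We obtain a biorthogonal system $(e_j,e_j^*)_{j=1}^m$ with $e_j^*|_H=0$ whose projections $Q_j=\sum_{i\le j}e_i\otimes e_i^*$ have norm at most $\kappa$, where $\kappa\ge1$ is independent of $m$ and $H$. Let $G=Q_m(X)$ and $\omega=e^{2\pi i/m}$, and put
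\[
D_s=\sum_{j=1}^m\omega^{sj}e_j\otimes e_j^*\qquad(s\in\mathbb Z).
\]
Summation by parts gives $\|D_s\|\le\kappa(1+2\pi|s|)$.

We now use the variational argument behind Lozanovskii's factorization theorem \cite{Lo}; no unconditionality is needed for it. Let $x$ maximize $\prod_j|e_j^*(x)|$ on the unit ball of $G$, and set
\[
\psi=\frac1m\sum_{j=1}^m\frac{e_j^*}{e_j^*(x)} .
\]
For $y$ in this ball, the function $t\mapsto\sum_j\log|e_j^*(x+t(y-x))|$ has nonpositive right derivative at $0$. This says that $\operatorname{Re}\psi(y)\le1$. Thus $\|\psi|_G\|\le1$.

Put $u_k=D_{k-1}x$ and $u_k^*=\psi\circ D_{1-k}$. Then $u_k^*$ vanishes on $H$, and
\[
u_k^*(u_l)=\frac1m\sum_{j=1}^m\omega^{(l-k)j}=\delta_{kl},\qquad \|u_1\|\le1,\qquad \|u_k^*\|\le7k\kappa .
\]
The operator $D_1$ permutes the basis $(u_k)$ of $G$ cyclically and vanishes on $\ker Q_m$. Also $u_m^*=\psi\circ D_1$. Hence $\sum_{k<m}u_{k+1}\otimes u_k^*=D_1-u_1\otimes u_m^*$ has norm at most $2\|D_1\|\le15\kappa$. So $C=15\kappa$ works.
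\end{proof}

Condition (a) holds for the $L_p$ and $C(K)$ spaces, for spaces with an unconditional basis \cite{Tz}, and for spaces of nontrivial type \cite{Pi1}. Condition (b) covers the complex hereditarily indecomposable space of Gowers and Maurey \cite{GM}, even though that space supports no chaotic operator (see \cite[Chapter 6]{BM2}).

The nonzero vectors of a subspace of countable dimension form a $\sigma$-compact set, and every dense subspace contains a dense subspace of countable dimension. This gives our first corollary.

\begin{corollary}\label{Manifold}
Suppose that $X$ has long shifts. Every d-hypercyclic manifold of countable dimension for $T_1,\dots,T_N$ is a d-hypercyclic manifold for $T_1,\dots,T_N,T$, for an SOT-dense set of operators $T$. In particular, a family with a dense d-hypercyclic manifold extends to a larger family with a dense d-hypercyclic manifold.
\end{corollary}

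Salas \cite{Sa2} showed that his Strong Disjoint Blow-up/Collapse property implies the existence of a dense d-hypercyclic manifold. Martin and Sanders \cite{MaSa} showed that a dense set of d-hypercyclic vectors does not imply the ordinary Disjoint Blow-up/Collapse property. Their argument, with Corollary \ref{Manifold} in place of their extension theorem, shows that a dense manifold does not imply it either.

\begin{corollary}
For every $N\ge2$ there are operators $T_1,\dots,T_N$ on $\ell_2$ that have a dense d-hypercyclic manifold but fail the Disjoint Blow-up/Collapse property.
\end{corollary}

\begin{proof}
By \cite{BM1}, there is a hypercyclic operator $T_1$ on $\ell_2$ that is not weakly mixing. It therefore fails the Blow-up/Collapse property, and every family containing it fails the disjoint version. Like every hypercyclic operator, $T_1$ has a dense hypercyclic manifold \cite[Theorem 1.30]{BM2}. Apply Corollary \ref{Manifold} $N-1$ times.
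\end{proof}

Genericity also allows us to add continuum many operators at once.

\begin{corollary}
Under the hypotheses of Theorem \ref{Main}, there is a Cantor set $\mathcal C\subseteq\mathcal U$ such that $\mathcal A\subseteq\dHC(T_1,\dots,T_N,S_1,\dots,S_k)$ for every $k$ and all distinct $S_1,\dots,S_k\in\mathcal C$.
\end{corollary}

\begin{proof}
The tuples $(S_1,\dots,S_k)$ satisfying this inclusion form a $G_\delta$ subset of $\mathcal U^k$, by the argument for \eqref{Stable}. This subset is dense, by $k$ applications of Theorem \ref{Main}. The complete metric space $\mathcal U$ is connected, so it has no isolated points. Mycielski's theorem \cite{My} provides a Cantor set whose tuples of distinct points lie in these residual sets for all $k$.
\end{proof}

\begin{remark}
The proof of case (i) gives more on an arbitrary space $X$. It applies to any countable union of compact sets $K$ with the following property: for each nonempty open $U\subseteq X^N$, the set $K$ is a finite union of compact sets $K'$, each satisfying $\{R^n\hat f:f\in K'\}\subseteq U$ for infinitely many $n$.

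For example, let $f$ be hypercyclic for $T_1$, and consider the vectors $\varphi(T_1)f$ with $\varphi$ a nonzero polynomial. Each $\varphi(T_1)$ has dense range, so $\varphi(T_1)u\in U$ for some $u$. Whenever $T_1^nf$ is close to $u$, we have $T_1^n\psi(T_1)f\in U$ for all $\psi$ near $\varphi$ among the polynomials of a given bounded degree. So this set of vectors can be kept. Hence, on every $X$, every hypercyclic operator belongs to a pair with a dense d-hypercyclic manifold.

If the set $U$ is omitted altogether, the same proof shows that, on every $X$, any given $\sigma$-compact subset of $X\setminus\{0\}$ consists of hypercyclic vectors for a typical $T\in\mathcal U$. For related results on countable sets, see \cite{Gr} and \cite{ZK}.
\end{remark}

Not every space has long shifts. In the notation of Definition \ref{LS}, adding $C^{-m}u_1\otimes u_m^*$ to the shift gives a finite rank operator of norm at most $2C$ with $m$ eigenvalues of modulus $1/C$. The $\ell_2$ norm of the eigenvalues of an operator is at most its nuclear norm. So long shifts cannot exist on Pisier's space \cite{Pi2}, where the nuclear and operator norms are equivalent on finite rank operators. Our method therefore leaves the following question open.

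\begin{question}
Can every $\sigma$-compact set of d-hypercyclic vectors be kept by some operator when $X$ does not have long shifts?
\end{question}

\section{Closed Sets That No Extension Keeps}\label{Sec2}

We now answer Question \ref{Q2}. The next theorem makes no geometric assumption on $X$ and places no restriction on the added operator.

\begin{theorem}\label{Closed}
For every $N\in\N$ there are d-mixing operators $T_1,\dots,T_N\in\mathcal B(X)$ and a closed and bounded set $\mathcal A\subseteq\dHC(T_1,\dots,T_N)$ such that
\[
\mathcal A\not\subseteq\dHC(T_1,\dots,T_N,T)\qquad\text{for every }T\in\mathcal B(X).
\]
\end{theorem}

The operators are of the type studied in \cite{BMPS}. By a theorem of Ovsepian and Pe\l czy\'nski \cite{OP}, there is a biorthogonal system $(e_{i,j},e_{i,j}^*)_{i\ge1,\,j\ge0}$ such that the vectors $e_{i,j}$ have norm one and dense span, and $\sup\|e_{i,j}^*\|<\infty$. Let
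\[
B=\sum_{i\ge1,\,j\ge0}2^{-i-j}e_{i,j}\otimes e_{i,j+1}^*,\qquad T_l=e^{lB}\quad(1\le l\le N).
\]
After rescaling, each row $(e_{i,j})_{j\ge0}$ is a chain as in Lemma \ref{Hermite}. By that lemma, linearity and density, the operators $T_1,\dots,T_N$ are d-mixing. They are therefore d-hypercyclic, by the Baire Category Theorem. Let $(v_j)_{j\ge0}$ denote the rescaled first row.

In the next two lemmas, $T$ is any operator such that $T_1,\dots,T_N,T$ are d-hypercyclic. Since $R$ is invertible,
\[
\|x\|_m=\max\bigl(\|R^m\hat x\|,\|T^mx\|\bigr)
\]
is a norm for each $m$. With the convention $0^{-1/2}=\infty$, set
\[
\Phi(x)=\sum_{m\ge1}\|x\|_m^{-1/2}.
\]
If $\Phi(x)<\infty$, then $\|x\|_m\to\infty$, and so $x\notin\dHC(T_1,\dots,T_N,T)$.

We control $\Phi$ by averaging over segments. For any norm $|\cdot|$ and any vectors $g,h$,
\begin{equation}\label{Average}
\int_0^1|g+th|^{-1/2}\,dt\le6\min\bigl(|g|^{-1/2},|h|^{-1/2}\bigr).
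\end{equation}
To see this, let $t_0$ minimize $|g+th|$ on $[0,1]$. The triangle inequality gives $|g+th|\ge\frac12|t-t_0||h|$, so the integral is at most $4|h|^{-1/2}$. If $|h|\ge|g|/2$, this is at most $6|g|^{-1/2}$. If $|h|<|g|/2$, then $|g+th|\ge|g|/2$ for all $t\in[0,1]$, and the same bound holds.

The first lemma provides perturbations that $R$ hardly sees at times $0$ and $n$, but that are large for the extended family at all late times.

\begin{lemma}\label{Bump}
For all $\delta,\theta>0$ there is $\ell\in\N$ such that, for infinitely many $n$, some $h\in X$ satisfies
\[
\|h\|\le\delta,\qquad\|R^n\hat h\|\le\delta,\qquad\sum_{m\ge\ell}\|h\|_m^{-1/2}\le\theta .
\]
\end{lemma}

\begin{proof}
Let $Q(s)=\prod_{l=0}^N(s-l)^3$ and $\varphi_n(t)=n^3Q(t/n)$. For $0\le l\le N$, the number $\varphi_n^{(j)}(ln)=n^{3-j}Q^{(j)}(l)$ vanishes when $j<3$ and is bounded in $n$ when $j\ge3$. By \eqref{Taylor}, there is $c>0$ such that $h_n=c\,v(\varphi_n)$ satisfies $\|h_n\|\le\delta/2$ and $\|R^n\hat h_n\|\le\delta/2$ for all $n$.

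The coefficient of $v_0$ in $T_l^mh_n$ is $c\,\varphi_n(lm)$. We have $|Q(s)|\ge s^3(1-s)^3$ for $0\le s\le1$, and $|Q(Ns)|\ge(s-1)^3$ for $s\ge1$. Using $l=1$ when $m\le n$ and $l=N$ when $m>n$, we get
\[
\|h_n\|_m\ge c'\min(m,|m-n|)^3,
\]
where $c'>0$ is independent of $m$ and $n$. So we can choose $\ell$ such that, for every $n$,
\[
\sum_{m\ge\ell,\ |m-n|\ge\ell}\|h_n\|_m^{-1/2}\le\frac\theta{12}.
\]

To cover the times near $n$, take $f_0\in\dHC(T_1,\dots,T_N,T)$ with $\|f_0\|\le\delta/2$. Consider the open set of pairs $(y,x)\in X^N\times X$ with
\[
\|R^\ell y\|<\frac\delta2,\qquad \sum_{j=0}^{2\ell}\|T^jx\|^{-1/2}<\frac\theta{12}.
\]
It is nonempty, since it contains $(0,af_0)$ for large $a$. Hence it contains $(R^{n-\ell}\hat f_0,T^{n-\ell}f_0)$ for infinitely many $n>\ell$. For these $n$ we have $\|R^n\hat f_0\|<\delta/2$ and $\sum_{|m-n|\le\ell}\|f_0\|_m^{-1/2}<\theta/12$. By \eqref{Average},
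\[
\int_0^1\sum_{m\ge\ell}\|h_n+tf_0\|_m^{-1/2}\,dt\le\theta .
\]
Take $h=h_n+tf_0$ for a suitable $t\in[0,1]$.
\end{proof}

\begin{lemma}\label{Escape}
There is $f\in\dHC(T_1,\dots,T_N)$ with $\Phi(f)<\infty$.
\end{lemma}

\begin{proof}
We first prove the following claim. If $\Phi(f)<\infty$, $\theta>0$ and $U\subseteq X^N$ is nonempty and open, then there are $f'\in X$ and $n\in\N$ with
\[
\|f'-f\|<\theta,\qquad R^n\hat f'\in U,\qquad\Phi(f')\le\Phi(f)+13\theta .
\]
Choose $m_0$ with $\sum_{m\ge m_0}\|f\|_m^{-1/2}<\theta$, and fix $y\in U$. Choose $0<\delta<\theta/2$ so that $U$ contains the open ball of radius $2\delta$ about $y$, and
\[
\sum_{m<m_0}\|x\|_m^{-1/2}\le\Phi(f)+\theta\qquad\text{whenever }\|x-f\|<2\delta .
\]
Let $\ell$ be given by Lemma \ref{Bump}; we may assume $\ell>m_0$. The set
\[
U_0=\Bigl\{g:\|g-f\|<\delta,\ \sum_{m_0\le m<\ell}\|g\|_m^{-1/2}<\theta\Bigr\}
\]
is an open neighborhood of $f$. Since $T_1,\dots,T_N$ are d-mixing, we can choose $n$ and $h$ as in Lemma \ref{Bump} together with $g\in U_0$ satisfying $\|R^n\hat g-y\|<\delta$. Apply \eqref{Average}, using the bound in terms of $g$ for $m<\ell$ and the bound in terms of $h$ for $m\ge\ell$. This gives
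\[
\int_0^1\sum_{m\ge m_0}\|g+th\|_m^{-1/2}\,dt\le12\theta .
\]
So $f'=g+th$ satisfies the claim for a suitable $t\in[0,1]$.

The coefficient of $v_0$ in $T_1^mv_3$ is $m^3/6$, so $\Phi(v_3)<\infty$. Starting from $v_3$, apply the claim successively to the members $U_k$ of a countable base of $X^N$. Take the numbers $\theta_k\le2^{-k}$ so small that each of the open conditions $R^{n_k}\hat f\in U_k$ persists in the limit. The limit $f$ is then d-hypercyclic for $T_1,\dots,T_N$, and $\Phi(f)\le\Phi(v_3)+13$ by Fatou's lemma.
\end{proof}

Lemma \ref{Escape} already answers Question \ref{Q2}. To finish, we move the vector it provides into a closed set that does not depend on $T$. We do so by recording return times in coordinates that the operators $T_l$ leave fixed.

\begin{proof}[Proof of Theorem \ref{Closed}]
Put $z_i=e_{i,0}$ and $z_i^*=e_{i,0}^*$. Every $T_l$ fixes every $z_i$. The sequence $(z_i^*)$ is bounded and tends to zero on a dense subspace, so it tends to zero uniformly on compact sets. Let $(y_k)_{k\ge1}$ be dense in $X^N$. Define $\mathcal A$ to be the set of all $f$ with $\|f\|\le7$ for which there are integers $0=i_0<i_1<i_2<\cdots$ such that
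\begin{equation}\label{Code}
|z_{i_k}^*(f)|\ge2^{-i_{k-1}}\quad\text{and}\quad\min_{1\le n\le i_k}\|R^n\hat f-y_k\|\le13\cdot2^{-k}\qquad(k\ge1).
\end{equation}
The set $\mathcal A$ is bounded, and the second condition shows that $\mathcal A\subseteq\dHC(T_1,\dots,T_N)$.

To see that $\mathcal A$ is closed, let $f_j\in\mathcal A$ converge to $f$, and let $(i_k^j)_k$ be integers satisfying \eqref{Code} for $f_j$. Since $z_i^*\to0$ uniformly on $\{f_j:j\in\N\}$, the first condition in \eqref{Code} shows, by induction on $k$, that $(i_k^j)_j$ is bounded for each $k$. Along a diagonal subsequence, each of these sequences is eventually constant. Their limits satisfy \eqref{Code} for $f$.

Next we claim that for each $f\in\dHC(T_1,\dots,T_N)$ with $\|f\|\le1$, there is $x\in X$ such that $f+tx\in\mathcal A$ for all $t\in[2,3]$. Start with $i_0=0$ and $x_0=0$. Given $i_{k-1}$ and $x_{k-1}$, choose $i_k>i_{k-1}$ so large that $|z_{i_k}^*(f)|\le2^{-i_{k-1}}$, and that $\{R^n\hat f:1\le n\le i_k\}$ comes within $2^{-k}$ of every point of the compact segment $\{y_k-t\hat x_{k-1}:2\le t\le3\}$. Put
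\[
x_k=x_{k-1}+2^{-i_{k-1}}z_{i_k},\qquad x=\lim_kx_k .
\]
Since $i_k\ge k$, we have $\|x-x_{k-1}\|\le4\cdot2^{-k}$, and in particular $\|x\|\le2$. Let $t\in[2,3]$. Then $\|f+tx\|\le7$ and $|z_{i_k}^*(f+tx)|\ge(t-1)2^{-i_{k-1}}\ge2^{-i_{k-1}}$. Since $R\hat x=\hat x$, for some $n\le i_k$ we also have
\[
\|R^n(\hat f+t\hat x)-y_k\|\le\|R^n\hat f+t\hat x_{k-1}-y_k\|+3\|x-x_{k-1}\|\le13\cdot2^{-k}.
\]
This proves the claim, and it shows in particular that $\mathcal A\neq\emptyset$.

Finally, suppose that some operator $T$ keeps $\mathcal A$. Then $T_1,\dots,T_N,T$ are d-hypercyclic, and Lemma \ref{Escape} gives $f\in\dHC(T_1,\dots,T_N)$ with $\Phi(f)<\infty$. After scaling we may assume $\|f\|\le1$. Take $x$ as in the claim. By \eqref{Average},
\[
\int_0^3\Phi(f+tx)\,dt\le18\,\Phi(f)<\infty .
\]
Hence $\Phi(f+tx)<\infty$ for some $t\in[2,3]$. This vector belongs to $\mathcal A$ but not to $\dHC(T_1,\dots,T_N,T)$, which is a contradiction.
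\end{proof}

Thus, on a space with long shifts, every compact set of d-hypercyclic vectors of every family can be kept, while some closed and bounded sets cannot. Closed infinite dimensional d-hypercyclic subspaces are covered by neither theorem, and we do not know whether their nonzero vectors can always be kept.

\end{document}
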